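\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Rs}{\mathcal{R}_{\mathsf{Secure}}}
\newcommand{\Rw}{\mathcal{R}_{\mathsf{Weak}}}
\newcommand{\Rp}{\mathcal{R}_{\mathsf{Pad}}}
\newcommand{\A}{\mathcal{A}}
\allowdisplaybreaks

\begin{document}
\title{Perfectly Secure Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message is stored on $n$ nodes so that any $k$ of them recover it and any $d$ of them rebuild a failed node exactly. An eavesdropper who records all repair traffic into $\ell$ nodes must learn nothing about the message. We determine the entire tradeoff between storage and repair bandwidth when $d=k$, for every $n$ and $\ell$ and among all codes, linear or not. It has about $\sqrt{d/\ell}$ corner points, and secure determinant codes attain it. We also determine the tradeoff for every $d$ when $k\le4$ or $k-\ell\le2$. For arbitrary $(n,k,d,\ell)$, we give a necessary and sufficient condition for the tradeoff to have a single corner point; such a condition was previously known only for $d=k$. The converse removes the wiretapped nodes one at a time, and each removal leaves a repair problem without secrecy. The results are unchanged under weak secrecy and vanishing probability of error.
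\end{abstract}

\section{Introduction}

A regenerating code \cite{dimakis} stores a message of $B$ bits on $n$ nodes, with $\alpha$ bits on each. Any $k$ nodes must recover the message. A failed node is rebuilt by downloading $\beta$ bits from each of $d$ helpers, and the repair is \emph{exact} if the lost content itself is restored. Repair creates a security problem, since a replacement node receives more data than it keeps. Pawar, El Rouayheb and Ramchandran \cite{pawar} therefore considered an eavesdropper who observes the downloads of $\ell$ nodes. As an example with $(n,k,d,\ell)=(3,2,2,1)$, let $M$ be a message bit and let $K_1,K_2$ be random key bits. Store each of $K_1$, $K_2$ and $M\oplus K_1\oplus K_2$ on a different pair of nodes. Any two nodes hold all three bits, whereas a repair exposes only two.

Exact repair is difficult even without secrecy. Tian \cite{tian433} found the tradeoff between $\alpha$ and $\beta$ for $(n,k,d)=(4,3,3)$, and the case $k=3$ is also known \cite{sasidharan}. For $d=k$, the tradeoff of linear codes was found in \cite{prakash,emt,duursma}, and Tian \cite{tian26} recently extended it to all codes. For $d>k$, the best known constructions are the cascade codes of Elyasi and Mohajer \cite{cascade}, who conjectured them to be optimal, and the moulin codes of Duursma, Li and Wang \cite{moulin}, which have the same parameters.

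With secrecy, Shah, Rashmi and Kumar \cite{srk} constructed codes of minimum bandwidth. In the first cases to be solved \cite{tandon,ysy}, these codes minimize storage as well, so that the tradeoff has a single corner point. Shao, Liu, Tian and Shen \cite{shao} proved that this happens whenever $\ell$ is large enough, but found a second corner point for $(7,6,6,1)$. Ye, Liu, Shum and Yeung \cite{ylsy} sought to characterize the parameters with a single corner point. They gave a sufficient condition and showed that it is necessary when $k=d=n-1$. For $d=k$, codes with several corner points are given in \cite{shao} for $n=d+1$, and by Elmahdy, Kleckler and Mohajer \cite{ekm} for all $n$. The converse in \cite{ekm} is restricted to determinant codes. To our knowledge, two questions have remained open: whether these codes are optimal among all codes, and which parameters have a single corner point when $d>k$.

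We answer both questions with an idea that Mojahedian, Aref and Gohari \cite{mag} used for index coding. They turn a secure code into a conventional one by conditioning on the key and re-encoding many copies of the transmission. The new code has vanishing error, and its length is a mutual information. It follows that a one-time pad on the best conventional code is optimal up to scaling. In our problem we condition on the traffic into some of the wiretapped nodes, which leaves a smaller repair system. We then re-encode the repair data of that system, so that a conventional bound can be applied with the \emph{leaked information} in place of the bandwidth. This reduction has to be made $\ell$ times, and the resulting bounds have to be combined without loss.

There are three theorems. The first gives the tradeoff for $d=k$, and for two families with $d>k$. The second decides, for all parameters, whether there is a single corner point. The third extends both to weak secrecy and vanishing error. We do not determine the whole tradeoff for arbitrary $d>k$.

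Section \ref{sec:model} defines the problem and Section \ref{sec:results} states the results. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists what remains open.

\textbf{Notation.} Random variables take finitely many values, and logarithms are binary. We write $[a]=\{1,\dots,a\}$, $W_A=(W_j:j\in A)$ and $W_{<j}=W_{[j-1]}$. Throughout,
\[
r=d-k,\qquad s=d-k+1,\qquad 0^0=1.
\]
The word ``conventional'' refers to the problem without an eavesdropper.

\section{System Model}
\label{sec:model}

Fix integers $1\le\ell<k\le d<n$.

\begin{mydef}[Secure Exact-Repair Code]
\label{def:code}
The message $M$ is uniform with entropy $B\ge1$, and the key $K$ is independent of $M$. A code with storage $\alpha$ and bandwidth $\beta$ has the following properties.
\begin{enumerate}
\item Encoding: node $j\in[n]$ stores a function $W_j$ of $(M,K)$ that takes at most $2^\alpha$ values.
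\item Recovery: $M$ is a function of $W_A$ whenever $|A|=k$.
\item Repair: for every node $i$ and every set $J$ of $d$ other nodes, each $j\in J$ sends a function $S^J_{ji}$ of $W_j$ that takes at most $2^\beta$ values. These $d$ transmissions determine $W_i$.
\item Perfect secrecy: $I(M;E_L)=0$ whenever $|L|=\ell$, where $E_L$ consists of all $S^J_{ji}$ with $i\in L$.
\end{enumerate}
The secure region $\Rs$ is the closure of the set of rate pairs $(\alpha/B,\beta/B)$ of such codes.
\end{mydef}

\begin{remark}
\label{rem:key}\emph{
The key need not be recoverable. Thus, when $d>k$, the contents of $k$ nodes need not determine the other nodes, and helpers may use the extra randomness to mask their transmissions. Our converse allows for this.}
\end{remark}

The conventional problems that arise in the proof have the following form.

\begin{mydef}[Repair System]
\label{def:system}
A $(k,d)$ repair system consists of random variables $W_1,\dots,W_{d+1}$ and, for $j\ne i$, a function $S_{ji}$ of $W_j$. Put $S_{*i}=(S_{ji}:j\ne i)$. The parameters of the system are the following quantities, each averaged over all relabelings of the $d+1$ nodes:
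\begin{align*}
\bar\alpha&=H(W_1),&\bar\beta&=H(S_{21}),&F&=H(W_{[k]}),\\
\eta&=H(W_1|S_{*1}),&\gamma&=\tfrac1d\,I(W_{[k]};S_{*1}),&\xi&=H(S_{*1}|W_{[k]}).
\end{align*}
\end{mydef}

Here $\eta$ measures the failure of exact repair, $\gamma$ is the leakage per helper, and $\xi$ measures the masking in Remark \ref{rem:key}. Note that $d\gamma+\xi\le d\bar\beta$.

\section{Main Results}
\label{sec:results}

\subsection{Padding Strategy}

For integers $\kappa,\mu\ge0$, define
\begin{equation*}
a_\mu(\kappa)=\sum_{j=0}^{\mu}r^{\mu-j}\binom{\kappa}{j},\qquad
f_\mu(\kappa)=\kappa\,a_\mu(\kappa)-\binom{\kappa}{\mu+1}.
\end{equation*}
For $\kappa\ge1$, let $b_\mu(\kappa)=a_{\mu-1}(\kappa-1)$, with $b_0(\kappa)=0$. The triple $(a_\mu(k),b_\mu(k),f_\mu(k))$ gives the storage, bandwidth and file size of the cascade code of \emph{mode} $\mu$ \cite{cascade}. Mode $0$ is the trivial triple $(1,0,0)$. Pascal's rule and the recursion $a_{\mu+1}(\kappa)=ra_\mu(\kappa)+\binom{\kappa}{\mu+1}$ give
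\begin{align}
a_\mu(\kappa-1)&=a_\mu(\kappa)-b_\mu(\kappa),&
f_\mu(\kappa-1)&=f_\mu(\kappa)-(\kappa+r)b_\mu(\kappa),\label{eq:id1}\\
a_\mu(\kappa)-s\,b_\mu(\kappa)&=\binom{\kappa-1}{\mu},&
f_\mu(\kappa)&=(\kappa+r)a_\mu(\kappa)-a_{\mu+1}(\kappa).\label{eq:id2}
\end{align}

A natural strategy is to take such a code and fill part of its file with key symbols, one for each independent symbol that the eavesdropper can see. The keys act as a one-time pad. Lemma \ref{lem:ach} below shows that $f_\mu(k-\ell)$ symbols remain for the message. Accordingly, let
\begin{equation*}
P_\mu=\left(\frac{a_\mu(k)}{f_\mu(k-\ell)},\ \frac{b_\mu(k)}{f_\mu(k-\ell)}\right),\qquad
\Rp=\operatorname{conv}\{P_1,\dots,P_{k-\ell}\}+\mathbb{R}_{\ge0}^2 .
\end{equation*}
The point $P_1$ is that of \cite{srk}. For $d=k$, the points $P_\mu$ are those of \cite{shao,ekm}.

\subsection{Optimality of the padding strategy}

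\begin{theorem}
\label{thm:region}
If $d=k$, then $\Rs=\Rp$. The same holds for every $d\ge k$ if $k\le4$ or $k-\ell\le2$.
\end{theorem}

\begin{corollary}\emph{
For $d=k$, the secure region is the convex hull of the points
\[
P_\mu=\frac{1}{\mu\binom{d-\ell+1}{\mu+1}}\left(\binom d\mu,\ \binom{d-1}{\mu-1}\right),
\qquad \mu=1\ \text{ or }\ \ell\mu^2+\mu\le d,
\]
plus the non-negative quadrant. Indeed, the storage coordinate of $P_{\mu-1}$ divided by that of $P_\mu$ equals
\[
\frac{\mu^2(d+1-\ell-\mu)}{(\mu^2-1)(d+1-\mu)},
\]
which exceeds one exactly when $\ell\mu^2+\mu\le d$. The ratio $\mu/d$ of bandwidth to storage increases with $\mu$, so the later points are dominated.}
\end{corollary}

The next theorem has no restriction on the parameters.

\begin{theorem}
\label{thm:single}
Let $\delta=d-\ell$. The region $\Rs$ has a single corner point if and only if
\begin{equation}
\label{eq:criterion}
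4d\,(\delta^2+\delta s+s^2-\delta-2s)\le 3(\delta+s)\big(d(d-1)+s(s-1)\big).
\end{equation}
In that case $\Rs=P_1+\mathbb{R}_{\ge0}^2$. Otherwise $P_2$ has smaller storage than $P_1$, and the whole segment between them is Pareto optimal.
\end{theorem}

\begin{remark}\emph{
For $d=k$, condition \eqref{eq:criterion} becomes $\ell\ge(d-1)/4$, the threshold of \cite{ylsy}. For $k=3$ and $\ell=1$, it becomes $d\le5$.}
\end{remark}

\subsection{Weaker secrecy and reliability requirements}

\begin{mydef}[Weak Secrecy and Vanishing Error]
An $\epsilon$-code is defined as in Definition \ref{def:code}, except that each recovery and each repair may fail with probability at most $\epsilon$, and secrecy is relaxed to $I(M;E_L)\le\epsilon B$. The region $\Rw$ consists of all limits of rate pairs of $\epsilon$-codes as $\epsilon\to0$.
\end{mydef}

\begin{theorem}
\label{thm:weak}
Theorems \ref{thm:region} and \ref{thm:single} also hold with $\Rw$ in place of $\Rs$.
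\end{theorem}

The theorems rest on three lemmas. The first is the achievability result.

\begin{lemma}
\label{lem:ach}
For all parameters, $\Rp\subseteq\Rs$.
\end{lemma}

The second passes from a secure code to conventional systems. Along a sequence of $\epsilon$-codes with $\epsilon\to0$ and bounded rate pairs, we write $x\lesssim y$ if $x\le y+o(B)$.

\begin{lemma}
\label{lem:reduce}
For each code in such a sequence there are numbers $\alpha_u,F_u$ $(0\le u\le\ell)$ and $\gamma_u,\eta_u$ $(0\le u<\ell)$ such that
\begin{gather}
\alpha_0\le\alpha,\qquad\gamma_0\le\beta,\qquad \eta_u\lesssim0,\qquad B\lesssim F_\ell\le(k-\ell)\alpha_\ell,\label{eq:ends}\\
F_{u+1}\le F_u-(d-u)\gamma_u,\qquad \alpha_{u+1}\le\alpha_u-\gamma_u.\label{eq:drop}
\end{gather}
For $u<\ell$, the vector $(\alpha_u,\gamma_u,F_u,\eta_u)$ is a convex combination of the vectors $(\bar\alpha,\gamma,F,\eta)$ of $(k-u,d-u)$ repair systems.
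\end{lemma}

The third is a conventional bound, with leakage in place of bandwidth.

\begin{lemma}
\label{lem:line}
Let $1\le t<k\le d$, and suppose that $d=k$ or $t\in\{1,2,k-1\}$. There are constants $X\ge0$, $Y>0$ and $C\ge0$ such that every $(k,d)$ repair system satisfies
\begin{equation}
\label{eq:line}
F\le X\bar\alpha+Y\gamma+C\eta,
\end{equation}
and $f_\mu(k)=Xa_\mu(k)+Yb_\mu(k)$ for $\mu\in\{t-1,t\}$. Moreover, $X=0$ if and only if $t=1$.
\end{lemma}

For $d=k$, with $\eta=0$ and $\bar\beta$ in place of $\gamma$, this is Tian's bound \cite{tian26}. Our proof includes that case because we need it for systems with imperfect repair.

\section{Proofs}
\label{sec:proofs}

Lemma \ref{lem:ach} gives $\Rp\subseteq\Rs\subseteq\Rw$. We prove all converses for $\Rw$, so that Theorem \ref{thm:weak} is proved along with the other two.

\subsection{Proof of Theorem \ref{thm:region}}

Put $\kappa=k-\ell$. Under each hypothesis of the theorem, Lemma \ref{lem:line} applies to $(k-u,d-u)$ for all $0\le u<\ell$ and $1\le t\le\kappa$. All these pairs have the same $r$. Denote the constants by $X_u(t),Y_u(t)$.

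\textbf{A family of bounds.} Extend $X_u,Y_u$ to real $\tau\in[1,\kappa]$ by linear interpolation, and keep them constant on $[\kappa,\kappa+1]$. Take a sequence of $\epsilon$-codes with $\epsilon\to0$ whose rate pairs tend to $(x,y)$. By Lemmas \ref{lem:reduce} and \ref{lem:line},
\begin{equation}
\label{eq:lineu}
F_u\lesssim X_u(\tau)\alpha_u+Y_u(\tau)\gamma_u,\qquad 0\le u<\ell.
\end{equation}
We will use this as a lower bound on the leakage $\gamma_u$. Let $\theta=\max(\tau-\kappa,0)$ and $(p_\ell,q_\ell)=(1-\theta,\theta\kappa)$. For $u=\ell-1,\dots,0$, define
\begin{equation*}
c_u=(d-u)p_{u+1}+q_{u+1},\qquad
p_u=p_{u+1}-\frac{c_u}{Y_u},\qquad
q_u=q_{u+1}+\frac{c_uX_u}{Y_u}.
\end{equation*}
These are continuous functions of $\tau$. Call $\tau$ \emph{admissible} if all $p_u\ge0$. In that case, downward induction gives $c_u,q_u\ge0$, and hence $p_0\le p_1\le\dots\le p_\ell$.

Let $\tau$ be admissible. By \eqref{eq:ends}, $B\lesssim p_\ell F_\ell+q_\ell\alpha_\ell$. By \eqref{eq:drop} and \eqref{eq:lineu},
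\begin{equation*}
p_{u+1}F_{u+1}+q_{u+1}\alpha_{u+1}
\le p_{u+1}F_u+q_{u+1}\alpha_u-c_u\gamma_u
\lesssim p_uF_u+q_u\alpha_u .
\end{equation*}
Thus $B\lesssim p_0F_0+q_0\alpha_0$. Apply \eqref{eq:lineu} once more with $u=0$, divide by $B$, and pass to the limit. This gives
\begin{equation}
\label{eq:outer}
1\le\Lambda_\tau(x,y):=(p_0X_0+q_0)\,x+p_0Y_0\,y .
\end{equation}

\textbf{Equality.} Let $\mu\in\{0,\dots,\kappa\}$ satisfy $\mu\le\tau\le\mu+1$, and substitute
\[
(\alpha_u,\gamma_u,F_u)=\big(a_\mu(k-u),\,b_\mu(k-u),\,f_\mu(k-u)\big).
\]
Then \eqref{eq:drop} holds with equality by \eqref{eq:id1}, and \eqref{eq:lineu} holds with equality by Lemma \ref{lem:line}. If $\theta>0$, then $\mu=\kappa$ and $F_\ell=\kappa\alpha_\ell$. Hence, whether or not $\tau$ is admissible,
\begin{equation}
\label{eq:tight}
p_uf_\mu(k-u)+q_ua_\mu(k-u)=f_\mu(\kappa)=\Lambda_\tau\big(a_\mu(k),b_\mu(k)\big),\qquad 0\le u\le\ell.
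\end{equation}

\textbf{The minimum storage.} At $\tau=1$ all $X_u$ and $q_u$ vanish, so \eqref{eq:tight} with $\mu=1$ shows that all $p_u>0$. At $\tau=\kappa+1$ we have $p_\ell=0$. There is therefore a first value $\tau^*>1$ at which some $p_u$ vanishes. Every $\tau\in[1,\tau^*]$ is admissible, and $p_0(\tau^*)=0$. Let $\mu=\lceil\tau^*\rceil-1$. At $\tau^*$, relations \eqref{eq:outer} and \eqref{eq:tight} give
\[
x\ge a_\mu(k)/f_\mu(\kappa).
\]

If $y/x\ge b_\mu(k)/a_\mu(k)$, then $(x,y)$ dominates $P_\mu$ coordinatewise. Otherwise, since $b_0(k)=0$, there are $t\in[\mu]$ and $\lambda,\lambda'\ge0$ with
\[
(x,y)=\lambda\big(a_{t-1}(k),b_{t-1}(k)\big)+\lambda'\big(a_t(k),b_t(k)\big).
\]
Now \eqref{eq:outer} and \eqref{eq:tight} at $\tau=t$ give $\lambda f_{t-1}(\kappa)+\lambda'f_t(\kappa)\ge1$. So $(x,y)$ dominates a convex combination of $P_{t-1}$ and $P_t$, or dominates $P_1$ if $t=1$. We have shown that
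\begin{equation}
\label{eq:hull}
\Rw\subseteq\operatorname{conv}\{P_1,\dots,P_\mu\}+\mathbb{R}_{\ge0}^2\subseteq\Rp ,
\end{equation}
which proves the theorem.

\subsection{Proof of Theorem \ref{thm:single}}

If $\kappa=1$, Theorem \ref{thm:region} gives a single corner point. In this case $\delta=s$, and \eqref{eq:criterion} reduces to the true inequality $(d-s)^2+(d-s)\ge0$.

Let $\kappa\ge2$. Expanding the definitions gives
\begin{align*}
a_1(k)&=d,& f_1(\kappa)&=\tfrac\kappa2(\delta+s),\\
a_2(k)&=\tfrac12\big(d(d-1)+s(s-1)\big),& f_2(\kappa)&=\tfrac\kappa3(\delta^2+\delta s+s^2-\delta-2s).
\end{align*}
Thus \eqref{eq:criterion} says that the storage of $P_2$ is at least that of $P_1$. Lemma \ref{lem:line} is always available for $t=1,2$, so the preceding argument can be run on $\tau\in[1,2]$. There are two cases.

Suppose that some $p_u$ vanishes on this interval. Then \eqref{eq:hull} holds with $\mu=1$, so the region is $P_1+\mathbb{R}_{\ge0}^2$. It contains $P_2$, and therefore \eqref{eq:criterion} holds.

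Otherwise $\tau=2$ is admissible and $p_0(2)>0$. By \eqref{eq:tight},
\[
\frac{f_\mu(\kappa)}{a_\mu(k)}=q_0+p_0\left(k-\frac{\binom{k}{\mu+1}}{a_\mu(k)}\right),\qquad\mu=1,2.
\]
Since $\binom k3/a_2(k)\le\binom k3/\binom d2<\binom k2/d$, the storage of $P_2$ is strictly smaller than that of $P_1$. So \eqref{eq:criterion} fails. The form $\Lambda_2$ has two positive coefficients and equals one at both $P_1$ and $P_2$. By \eqref{eq:outer} and Lemma \ref{lem:ach}, the segment between them is Pareto optimal, and the region does not have a single corner point.

\subsection{Proof of Lemma \ref{lem:ach}}

We describe the moulin code of \cite{moulin} in a form that makes its leakage easy to count. We then insert keys as in secure network coding \cite{caiyeung}.

Let $\mathbb F$ be a finite field with more than $\max\{n+r,\binom n\ell\}$ elements, and let $U=\mathbb F^d$. Choose $n+r$ Vandermonde vectors in $U$. Call $n$ of them $x_1,\dots,x_n$, and let $Z$ be the span of the others. Any $d$ of the $x_j$ form a basis. For a set $A$ of $k$ nodes we have $U=Z\oplus U_A$, where $U_A$ is spanned by the $x_j$ with $j\in A$.

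\textbf{The spaces.} On the tensor algebra $T(U)$, define linear maps $\partial_x$, $x\in U$, by
\begin{equation}
\label{eq:partial}
\partial_x1=x,\qquad \partial_xv=x\otimes v-(\mathrm{id}\otimes\partial_x)v\quad(\deg v\ge1),
\end{equation}
where $\mathrm{id}$ acts on the first factor. Induction on the degree gives $\partial_x^2=0$. These maps are linear in $x$, so they anticommute. Write $\partial_j=\partial_{x_j}$, and let $\partial_J$ be the product over $j\in J$ in increasing order.

Let $\A=\bigoplus_\mu\A_\mu$ be the smallest subspace that contains $T(Z)$ and is invariant under all $\partial_x$. By \eqref{eq:partial} and induction, $\A_{\mu+1}\subseteq U\otimes\A_\mu$. For any set $A$ of $k$ nodes,
\begin{equation}
\label{eq:direct}
\A=\bigoplus_{J\subseteq A}\partial_JT(Z),
\end{equation}
and each $\partial_J$ is injective on $T(Z)$. The summands span $\A$ because $\partial_x$ preserves $T(Z)$ for $x\in Z$. For independence, let $\iota_i$, $i\in A$, contract the first factor with the $x_i$-coordinate of $Z\oplus U_A$, and let $\iota_i1=0$. Then $\iota_i$ kills $T(Z)$. For $j\in A$, the map $\iota_i\partial_j+\partial_j\iota_i$ is the identity if $i=j$ and zero otherwise. Given a relation $\sum_J\partial_Jv_J=0$ with $v_J\in T(Z)$, take a maximal $J$ with $v_J\ne0$. Applying all $\iota_i$ with $i\in J$ gives $v_J=0$, a contradiction.

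For $|L|\le k$, put $\A^L=\A/\sum_{i\in L}\partial_i\A$. From \eqref{eq:direct},
\[
\dim\A_\mu=a_\mu(k),\qquad \dim\partial_i\A_{\mu-1}=b_\mu(k),\qquad \dim\A^L_\mu=a_\mu(k-|L|).
\]

\textbf{The code.} Fix $\mu\in[k-\ell]$. Let $\varphi$ be a uniformly random linear functional on $\mathcal Q=(U\otimes\A_\mu)/\A_{\mu+1}$. Node $j$ stores the values of $\varphi$ on $x_j\otimes\A_\mu$. To help node $i$, it sends the values on $x_j\otimes\partial_i\A_{\mu-1}$.

Any $d$ helpers provide $\varphi$ on $U\otimes\partial_i\A_{\mu-1}$. This repairs node $i$, since \eqref{eq:partial} gives $\varphi(x_i\otimes v)=\varphi((\mathrm{id}\otimes\partial_i)v)$ for $v\in\A_\mu$.

Next let $|A|=k$, $J\subseteq A$, $x\in Z$ and $v\in T(Z)$. By \eqref{eq:partial}, the difference $\partial_J(x\otimes v)-(-1)^{|J|}x\otimes\partial_Jv$ lies in $U_A\otimes T(U)$. It also lies in $U\otimes\A$, and hence in $U_A\otimes\A$. By \eqref{eq:direct}, the nodes in $A$ therefore determine $\varphi$ on $Z\otimes\A_\mu$, and so determine all of $\varphi$.

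\textbf{Secrecy.} The view $E_L$ is a function of the restriction of $\varphi$ to the image $\mathcal E_L$ of $U\otimes\sum_{i\in L}\partial_i\A_{\mu-1}$ in $\mathcal Q$. The quotient $\mathcal Q/\mathcal E_L$ is the cokernel of the natural map $\A_{\mu+1}\to U\otimes\A^L_\mu$. For $i\in L$, this map sends $\partial_i\A_\mu$ into $x_i\otimes\A^L_\mu$. Its rank is thus at most $\ell a_\mu(k-\ell)+a_{\mu+1}(k-\ell)$. By \eqref{eq:id2},
\[
\dim\mathcal Q/\mathcal E_L\ge(d-\ell)a_\mu(k-\ell)-a_{\mu+1}(k-\ell)=f_\mu(k-\ell).
\]
A vector space over $\mathbb F$ is not a union of $\binom n\ell$ proper subspaces. We can therefore choose, one vector at a time, a subspace of $\mathcal Q$ of dimension $f_\mu(k-\ell)$ that meets every $\mathcal E_L$ trivially. Let $M$ be the restriction of $\varphi$ to this subspace, and let $K$ be its restriction to a complement. Then $M$ is uniform, and it is independent of $K$ and of each $E_L$. This achieves $P_\mu$. Products of such codes, with independent keys, give the convex hull after taking the closure.

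\subsection{Proof of Lemma \ref{lem:reduce}}

Keep $d+1$ nodes, and let each be repaired by the other $d$. Put $O_u=(W_i,S_{*i}:i\le u)$. With an average over all relabelings understood, define
\begin{align*}
\alpha_u&=H(W_{d+1}|O_u),&F_u&=H(W_{[k]}|O_u),\\
\gamma_u&=\frac{I(W_{[k]};S_{*,u+1}|O_u)}{d-u},&\eta_u&=H(W_{u+1}|S_{*,u+1},O_u).
\end{align*}
Given a value of $O_u$, the first $u$ nodes and all their transmissions are constant. The other nodes form a $(k-u,d-u)$ repair system. This proves the last assertion of the lemma.

The first inequality in \eqref{eq:drop} holds because $O_{u+1}$ contains $S_{*,u+1}$. For the second, $S_{d+1,u+1}$ is a function of $W_{d+1}$ and a part of $O_{u+1}$. Hence $\alpha_u-\alpha_{u+1}$ is at least the average of $H(S_{d+1,u+1}|O_u)$. By subadditivity over the $d-u$ remaining helpers, this average is at least $\gamma_u$.

The bounds $\alpha_0\le\alpha$, $\gamma_0\le\beta$ and $F_\ell\le(k-\ell)\alpha_\ell$ are immediate. Fano's inequality gives $H(W_i|S_{*i})\lesssim0$ and $H(M|W_{[k]})\lesssim0$. It follows that $\eta_u\lesssim0$ and
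\[
I(M;O_\ell)\le I(M;E_{[\ell]})+\sum_{i\le\ell}H(W_i|S_{*i})\lesssim0 .
\]
Finally, average the inequality $B\le I(M;O_\ell)+H(W_{[k]}|O_\ell)+H(M|W_{[k]})$ to obtain $B\lesssim F_\ell$.

\subsection{Proof of Lemma \ref{lem:line}}

For a $(k,d)$ repair system, put
\[
D=k\bar\alpha-F,\qquad e=\bar\alpha-s\bar\beta-\eta .
\]
For an integer $m\ge0$, a node $j$, and a set $A$ of other nodes, define
\begin{equation*}
\Phi_m(j,A)=\sup_V\Big[\sum_{i\in A}I(V;S_{ji})-m\,I(V;W_j)\Big],
\end{equation*}
where $V$ ranges over all variables jointly distributed with $W_j$. This is an entropic Brascamp--Lieb constant \cite{carlen}. Let $\Phi_m^b$ be its average over all $j$ and all $A$ of size $b$. Clearly $\Phi_m^b\ge0$, $\Phi_m^b=0$ for $b\le m$, and $\Phi_0^b=b\bar\beta$. Writing $S_{jA}=(S_{ji}:i\in A)$, we also have
\begin{equation}
\label{eq:phi1}
\Phi_1(j,A)=\sum_{i\in A}H(S_{ji})-H(S_{jA}).
\end{equation}
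The choice $V=S_{jA}$ attains this value, and subadditivity of $H(\cdot|V)$ shows that no choice exceeds it.

For $i\le k$, split $S_{*i}$ into the part $G_i$ sent by nodes in $[k]$ and the part $T_i$ sent by the other $s$ nodes. For any variable $Q$,
\begin{equation}
\label{eq:extra}
H(W_i|G_i,Q)\le H(W_i|S_{*i})+\sum_{h>k}H(S_{hi}|Q)-H(T_i|W_{[k]},Q).
\end{equation}
To see this, expand $H(W_i,T_i|G_i,Q)$ in both orders, and use that $(W_i,G_i)$ is a function of $W_{[k]}$. Thus the last $s$ helpers can be removed at the cost of their entropy, as the private keys are in \cite{mag}.

We need two further inequalities. The first uses conditionally independent auxiliary variables, in the manner of \cite{zhangyeung}. It plays the role of the rank recursion of \cite{prakash}.

\begin{lemma}
\label{lem:step}
For $m\ge1$ and $1\le a\le k$,
\begin{align}
\sum_{b=0}^{a-1}\Phi_{m-1}^b&\ge\sum_{b=0}^{a-1}\Phi_m^b+s\,\Phi_m^a+ae-mD,\label{eq:step}\\
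\sum_{b=0}^{a-1}\Phi_{m-1}^b&\ge a(e+\xi)-mD.\label{eq:top}
\end{align}
\end{lemma}

\begin{proof}
Fix a labeling. For each $j\le a$ and each $j>k$, obtain $V_j$ by passing $W_j$ through an arbitrary channel. Let the channels act independently, and let $V$ be the collection of outputs. For $j\le a$, put
\[
Q_j=(V,\ W_{[k]\setminus[a]},\ W_{<j}).
\]
The chain rule and the independence of the channels give
\begin{align}
\sum_{j\le a}I(Q_j;W_j)&\le\sum_{j\le k}H(W_j)-H(W_{[k]}|V)\nonumber\\
&\le\sum_{j\le k}H(W_j)-H(W_{[k]})+\sum_{j\le a\text{ or }j>k}I(V_j;W_j).\label{eq:size}
\end{align}
For $i\le a$, the variable $Q_i$ determines every component of $G_i$ except possibly those with $i<j\le a$. Therefore
\begin{align*}
I(W_i;G_i|Q_i)&=\sum_{i<j\le a}I(W_i;S_{ji}|Q_i,S_{i+1,i},\dots,S_{j-1,i})\\
&\le\sum_{i<j\le a}I(Q_j;S_{ji}|V)
\le\sum_{i<j\le a}\big[I(Q_j;S_{ji})-I(V_j;S_{ji})\big].
\end{align*}
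Add \eqref{eq:extra} with $Q=Q_i$, and use $H(S_{hi}|Q_i)\le H(S_{hi})-I(V_h;S_{hi})$. With $e_i=H(W_i)-\sum_{h>k}H(S_{hi})-H(W_i|S_{*i})$, the result is
\begin{equation*}
I(Q_i;W_i)+\sum_{i<j\le a}I(Q_j;S_{ji})\ge e_i+H(T_i|W_{[k]},V)+\sum_{i<j\le a}I(V_j;S_{ji})+\sum_{h>k}I(V_h;S_{hi}).
\end{equation*}
Sum over $i\le a$, and subtract $m$ times \eqref{eq:size}. The left side becomes
\[
\sum_{j\le a}\Big[\sum_{i<j}I(Q_j;S_{ji})-(m-1)I(Q_j;W_j)\Big]\le\sum_{j\le a}\Phi_{m-1}(j,[j-1]).
\]
On the right side, drop the non-negative terms $H(T_i|W_{[k]},V)$ and take the supremum over the channels. This produces $\Phi_m(j,[j-1])$ for each $j\le a$, and $\Phi_m(h,[a])$ for each $h>k$. Averaging over labelings proves \eqref{eq:step}. For \eqref{eq:top}, take $V$ constant and keep the dropped terms, each of which then averages to $\xi$.
\end{proof}

\begin{lemma}
\label{lem:two}
$k\,\Phi_1^{k-1}\ge3\big(k(e+\xi)-2D\big)$.
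\end{lemma}

\begin{proof}
For $j\le k$, put $S_j^-=S_{j[j-1]}$ and $S_j^+=S_{j,[k]\setminus[j]}$. Reveal $G_1,W_1,G_2,W_2,\dots,G_k,W_k$ in this order. All are functions of $W_{[k]}$, so
\begin{align*}
H(W_{[k]})&\le\sum_{i\le k}\Big[\sum_{i<j\le k}H(S_{ji}|S_{j[i-1]})+H(W_i|G_i,S_i^-)\Big]\\
&=\sum_{j\le k}\big[H(S_j^-)+H(W_j|G_j,S_j^-)\big]
=\sum_{j\le k}\big[H(W_j)-I(W_j;G_j|S_j^-)\big].
\end{align*}
Thus $\sum_jI(W_j;G_j|S_j^-)$ averages to at most $D$. By symmetry, the same holds with $S_j^+$. Since $S_j^-$ and $S_j^+$ are functions of $W_j$,
\begin{align*}
I(S_j^-;S_j^+)&\ge I(S_j^-;G_j)+I(S_j^+;G_j)-I(S_j^-,S_j^+;G_j)\\
&\ge I(W_j;G_j)-I(W_j;G_j|S_j^-)-I(W_j;G_j|S_j^+).
\end{align*}
By \eqref{eq:extra} with $Q$ constant, $I(W_j;G_j)$ averages to at least $e+\xi$. By \eqref{eq:phi1},
\[
\Phi_1(j,[k]\setminus\{j\})=\Phi_1(j,[j-1])+\Phi_1(j,[k]\setminus[j])+I(S_j^-;S_j^+).
\]
Summing over $j$ and averaging, we get $k\Phi_1^{k-1}\ge2\sum_{b<k}\Phi_1^b+k(e+\xi)-2D$. Now apply \eqref{eq:top} with $(m,a)=(2,k)$.
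\end{proof}

\textbf{Combining the inequalities.} Put $z=k-t\ge1$, and let
\[
\Sigma_m=\sum_{b\le m+z}\Phi_m^b,\qquad\Delta_m=(m+z)e-mD.
\]
Then $\Sigma_0=\binom{z+1}2\bar\beta$. Lemma \ref{lem:step} with $a=m+z$ gives
\begin{equation*}
\Sigma_{t-1}\ge\Delta_t+k\xi,\qquad
\Sigma_{m-1}\ge\Sigma_m+r\,\Phi_m^{m+z}+\Delta_m\quad(1\le m<t).
\end{equation*}
In each of the following cases we obtain
\begin{equation}
\label{eq:weighted}
\binom{z+1}2\bar\beta\ge\sum_{m=1}^tw_m\Delta_m+w_tk\xi .
\end{equation}
\begin{enumerate}
\item[(a)] If $r=0$ or $t=1$, add the inequalities. Then $w_m=1$.
\item[(b)] If $t=k-1$, then $\Sigma_m=\Phi_m^{m+1}$, so $\Sigma_{m-1}\ge s\Sigma_m+\Delta_m$ for $m<t$. Then $w_m=s^{m-1}$.
\item[(c)] If $t=2$, bound $\Phi_1^{k-1}$ by Lemma \ref{lem:two}. Then $w_1=1$ and $w_2=1+3r/k$.
\end{enumerate}

\textbf{Equality at two modes.} Substitute $(\bar\alpha,\bar\beta,F)=(a_\mu(k),b_\mu(k),f_\mu(k))$ and $\eta=\xi=0$. By \eqref{eq:id2}, $e=\binom{k-1}\mu$ and $D=ke/(\mu+1)$. We check that \eqref{eq:weighted} is an equality for $\mu=t-1$ and $\mu=t$, listing the values in this order.

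For $t=1$, both sides equal $0$ and $\binom k2$. For $r=0$, we have $\bar\beta=\mu e/(k-\mu)$, and both sides equal $ez(t-1)/2$ and $et(z+1)/2$. In case (c), both sides equal $\binom{k-1}2$ and $\binom{k-1}2(k-1+r)$. In case (b) we may assume $r\ge1$. The right side equals
\[
\sum_{m=1}^{k-1}(k-1-m)s^{m-1}\qquad\text{and}\qquad\sum_{m=1}^{k-1}s^{m-1}.
\]
These are $b_{k-2}(k)$ and $b_{k-1}(k)$, because $b_k(k)=s^{k-1}$ and $b_{\mu+1}(k)=rb_\mu(k)+\binom{k-1}\mu$.

Now put $N_1=\sum_mmw_m$ and $N_2=\sum_m(m+z)w_m$. Rearranging \eqref{eq:weighted} gives
\begin{equation}
\label{eq:withxi}
F\le X\bar\alpha+Y\bar\beta-\frac{w_tk}{N_1}\,\xi+C\eta,
\end{equation}
where
\[
X=k-\frac{N_2}{N_1},\qquad Y=\frac{\binom{z+1}2+sN_2}{N_1},\qquad C=\frac{N_2}{N_1}.
\]
Since $m+z\le k$, we have $X\ge0$, with equality exactly when $t=1$. We also have
\begin{equation}
\label{eq:absorb}
\frac{w_tk}{N_1}\ge\frac Yd .
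\end{equation}
Indeed, as $d=s+k-1$, this is equivalent to
\[
k(k-1)w_t\ge\binom{z+1}2+s\sum_{m<t}(m+z)w_m .
\]
In cases (a) and (b), $sw_m\le w_t$ for $m<t$, so the right side is at most $w_t\binom k2$. In case (c), the inequality reads $(k-1)(k+3r)\ge(k-1)(k/2+r)$.

\textbf{From bandwidth to leakage.} Take $N$ independent copies of the system. By the Slepian--Wolf theorem \cite[Ch.~10]{egk} and Fano's inequality, there are functions $\widetilde S_{ji}$ of $S_{ji}^N$ such that, for every $i$,
\[
\sum_{j\ne i}H(\widetilde S_{ji})\le NH(S_{*i})+o(N),\qquad H(S_{*i}^N|\widetilde S_{*i})=o(N).
\]
The variables $W_j^N$ and $\widetilde S_{ji}$ form a repair system. Divide its parameters by $N$. Then $\bar\alpha$ and $F$ are unchanged, $\eta$ and $\xi$ change by $o(1)$, and the new $\bar\beta$ is at most $\gamma+\xi/d+o(1)$. Apply \eqref{eq:withxi} to this system and let $N\to\infty$. By \eqref{eq:absorb}, the total coefficient of $\xi$ is non-positive. This proves \eqref{eq:line}.

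\section{Conclusion}
\label{sec:conclusion}

We reduced secure exact repair to a sequence of conventional repair problems in which leakage takes the place of bandwidth. Theorem \ref{thm:region} determines the secure region for $d=k$, for $k\le4$, and for $k-\ell\le2$. Theorem \ref{thm:single} characterizes all parameters with a single corner point. Theorem \ref{thm:weak} shows that weak secrecy and vanishing error do not change either answer.

The full region remains open when $d>k\ge5$, $k-\ell\ge3$, and \eqref{eq:criterion} fails. There we have determined only the minimum bandwidth and the first segment of the boundary. The proof of Theorem \ref{thm:region} would give $\Rs=\Rp$ for all parameters if Lemma \ref{lem:line} could be extended to $3\le t\le k-2$. Such an extension would also prove the conjecture of \cite{cascade}. The weaker eavesdropper who sees only stored contents is not covered by our converse.

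\end{document}
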